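\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the Cram\'er-type moderate deviation theorem
for unbounded exchangeable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.-S.~Zhang proved a Cram\'er-type moderate deviation theorem for exchangeable
pairs whose increments need not be bounded. We give a short, self-contained
proof, under the same hypotheses and on the same range, which lowers the
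constant from $20$ to $6$. To the left of the threshold, the solution of
Stein's equation is a mixture of exponential functions, and the hypotheses are
bounds with exponential weights. The theorem follows by integrating these
bounds.
\end{abstract}

\section{Introduction}

An exchangeable pair $(W,W')$ reduces the normal approximation of $W$ to
estimates for a few conditional moments of $\Delta=W-W'$; see Stein
\cite{Stein}. Suppose that $\E\{\Delta\mid W\}=\lambda(W+R)$ with $\lambda>0$,
and write $\Phi$ for the distribution function of $N(0,1)$. Shao and Zhang
\cite{SZ} showed, with no boundedness assumption on $\Delta$, that
\[
\sup_{z\in\R}|\IP(W\le z)-\Phi(z)|
\le \E\Bigl|1-\frac1{2\lambda}\E\{\Delta^2\mid W\}\Bigr|
+\frac1\lambda\E\bigl|\E\{|\Delta|\Delta\mid W\}\bigr|+\E|R|.
\]

Such a bound says little about the tail once $1-\Phi(z)$ is smaller than its
right side. A Cram\'er-type moderate deviation theorem controls the ratio of
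the two tails instead. The model case is a standardized sum $W_n$ of $n$
i.i.d.\ variables whose moment generating function is finite near the origin,
for which (Petrov \cite[Chapter 8]{Petrov})
\[
\frac{\IP(W_n>z)}{1-\Phi(z)}=1+O(1)\,n^{-1/2}(1+z^3),
\qquad 0\le z\le n^{1/6}.
\]

Rai\v{c} \cite{Raic} and Chen, Fang and Shao \cite{CFS} obtained results of
this kind under dependence by Stein's method. Zhang \cite[Theorem 2.1]{Zhang}
then proved one for unbounded exchangeable pairs, assuming exponentially
weighted bounds on the three error terms of Shao and Zhang. That theorem is our
subject. Later results have different hypotheses. Liu and Zhang \cite{LZ} treat
general Stein identities by a recursive argument, and Fang and Koike \cite{FK}
start from $p$-Wasserstein bounds. Liu, Shao and Xu \cite{LSX} adapt Zhang's
proof to bounded pairs. Liu, Liu and Lu \cite{LLL} combine exponential tilting
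with a concentration inequality for boundedly supported kernels. The only proof
of Zhang's theorem known to us is the original one.

That proof splits the error into three terms, and each term according to
whether $W<0$, $0\le W\le z$ or $W>z$. It relies on known estimates for the
solution of Stein's equation and for the normal tail. In the middle region it
meets the weight $e^{W^2/2}$, about which the hypotheses say nothing directly.
Following \cite[Lemma 5.2]{CFS}, it cuts $[0,z]$ into unit intervals and
compares this weight with a different exponential on each.

We replace this analysis with the formula
\begin{equation}\label{eq:G}
G(w):=\sqrt{2\pi}\,e^{w^2/2}\Phi(w)=\int_0^\infty e^{tw-t^2/2}\dd t,
\end{equation}
which follows by completing the square. To the left of $z$, the solution of
Stein's equation is a multiple of $G$, so it is already a mixture of
exponential weights. This bounds the relative error by a single integral over
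$t$ (Proposition~\ref{prop:general}), into which the hypotheses can be
inserted. No partition into intervals, normal tail estimate or quoted bound on
the solution is needed. Exchangeability enters through just one lemma, which
rests on the fact that a convex function lies above its tangents.

Several ingredients are borrowed. The test function is Stein's \cite{Stein}.
Formula \eqref{eq:G} and the log-convexity of $G$ are classical facts about the
Mills ratio $G(-w)$; see Baricz \cite{Baricz} and Gasull and Utzet \cite{GU}
for background. Lemma~\ref{lem:convex} is a form of the monotonicity inequality
of \cite{SZ} and \cite[Lemma 4.2]{Zhang}, here proved without their
decomposition by sign. Proposition~\ref{prop:mgf} is the bound of
\cite[Proposition 4.4]{Zhang} and uses, as there, the differential inequality
method of Chatterjee \cite{Chatterjee}. Our contribution is
Proposition~\ref{prop:general}, the deduction of the theorem from it, and the
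shorter proof of the lemma. None of the cited results is assumed below.

Section~\ref{sec:main} states the theorem and Section~\ref{sec:proof} proves it.

\section{Main results}\label{sec:main}

Let $(X,X')$ be an exchangeable pair in a measurable space, let $\varphi$ be a
real measurable function, and put $W=\varphi(X)$, $W'=\varphi(X')$ and
$\Delta=W-W'$. We use the regression condition of \cite{Zhang}.
\begin{enumerate}
\item[(D1)] For some antisymmetric function $D=\Psi(X,X')$, some $\lambda>0$
and some $R=r(X)$, we have $\E\{D\mid X\}=\lambda(W+R)$.
\end{enumerate}
Fix also a symmetric function $D^*$ of $(X,X')$ with $D^*\ge|D|$. Conditional
expectations have their usual meaning, so that $D$, $D\Delta$ and $D^*\Delta$
are understood to be integrable. These conventions hold throughout.

\begin{theorem}\label{thm:main}
Assume \textup{(D1)}. Let $\tau>0$, and let
$\delta_1,\delta_2,\delta_3:[0,\tau]\to[0,\infty)$ be nondecreasing functions
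such that, for $0\le t\le\tau$,
\begin{enumerate}
\item[\textup{(A1)}] $\E\{(1+|D|)e^{tW}\}<\infty$,
\item[\textup{(A2)}]
$\E\bigl\{\bigl|1-\frac1{2\lambda}\E\{D\Delta\mid X\}\bigr|e^{tW}\bigr\}
\le\delta_1(t)\,\E e^{tW}$,
\item[\textup{(A3)}]
$\E\bigl\{\bigl|\frac1{2\lambda}\E\{D^*\Delta\mid X\}\bigr|e^{tW}\bigr\}
\le\delta_2(t)\,\E e^{tW}$,
\item[\textup{(A4)}] $\E\{|R|e^{tW}\}\le\delta_3(t)\,\E e^{tW}$.
\end{enumerate}
Write $\delta=\delta_1+\delta_2$ and, for $\theta>0$,
\[
\tau_0(\theta)=\sup\{0\le t\le\tau: t^2\delta(t)/2+t\delta_3(t)\le\theta\}.
\]
Then, for all $\theta>0$ and $0\le z\le\tau_0(\theta)$,
\begin{equation}\label{eq:main}
\biggl|\frac{\IP(W>z)}{1-\Phi(z)}-1\biggr|
\le 6e^{\theta}\bigl((1+z^2)(\delta_1(z)+\delta_2(z))+(1+z)\delta_3(z)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{Zhang} with $6$ in place of $20$. The proof gives
the slightly sharper bound \eqref{eq:sharper}.
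\end{remark}

\begin{remark}
For the Curie--Weiss model, Zhang uses a variant
\cite[Proposition 4.1]{Zhang} in which $e^{t^2/2}$ replaces $\E e^{tW}$ on the
right of (A2)--(A4). Under (A1) and these modified conditions, our proof gives
\eqref{eq:main} for all $0\le z\le\tau$ without the factor $e^\theta$, and
Subsection~\ref{sub:mgf} can be skipped.
\end{remark}

\section{Proof of main result}\label{sec:proof}

Subsection~\ref{sub:general} bounds the relative error by an integral of
exponentially weighted moments, Subsection~\ref{sub:mgf} bounds $\E e^{tW}$,
and Subsection~\ref{sub:end} carries out the integration. We write
$a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$, and at a corner of a function a
prime denotes the left derivative. Put
\[
V=\Bigl|1-\frac1{2\lambda}\E\{D\Delta\mid X\}\Bigr|
+\Bigl|\frac1{2\lambda}\E\{D^*\Delta\mid X\}\Bigr|,
\]
so that (A2) and (A3) give $\E\{Ve^{tW}\}\le\delta(t)\,\E e^{tW}$.

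\subsection{A general bound on the relative error}\label{sub:general}

The following inequality requires no exponential moments.

\begin{proposition}\label{prop:general}
Assume \textup{(D1)} and $\E\{|D|W^++|R|\}<\infty$. For every $z\ge0$,
\begin{equation}\label{eq:general}
\biggl|\frac{\IP(W>z)}{1-\Phi(z)}-1\biggr|
\le\int_0^\infty\E\bigl\{(4tV+|R|)\,e^{t(W\wedge z)-t^2/2}\bigr\}\dd t.
\end{equation}
\end{proposition}

We first record what exchangeability gives for convex test functions.

\begin{lemma}\label{lem:convex}
Assume \textup{(D1)}. If $g:\R\to[0,\infty)$ is convex and nondecreasing, and
$\E\{|D|g(W)+g'(W)\}<\infty$, then
\begin{equation}\label{eq:convex}
\bigl|\E\{(W+R)g(W)-g'(W)\}\bigr|\le\E\{Vg'(W)\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Suppose first that $g'$ is bounded. Then
$|g(W')-g(W)|\le\|g'\|_\infty|\Delta|$, so all expectations below are finite.
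By convexity,
\[
\rho:=g(W')-g(W)+\Delta g'(W)\ge0,
\qquad\text{hence}\qquad |\E\{D\rho\}|\le\E\{D^*\rho\}.
\]
Exchanging $X$ and $X'$ gives $\E\{Dg(W')\}=-\E\{Dg(W)\}$ and
$\E\{D^*(g(W')-g(W))\}=0$. By (D1), the last inequality therefore reads
\[
\bigl|\E\{D\Delta g'(W)\}-2\lambda\E\{(W+R)g(W)\}\bigr|
\le\E\{D^*\Delta g'(W)\}.
\]
Dividing by $2\lambda$, conditioning on $X$ and using the triangle inequality,
we get \eqref{eq:convex}.

In general, apply this to $g_n(w)=g(w\wedge n)+g'(n)(w-n)^+$ and let
$n\to\infty$. Since $0\le g_n\le g$, $0\le g_n'\le g'$ and
$\lambda|W+R|\le\E\{|D|\mid X\}$, the left side converges by dominated
convergence, while the right side is at most $\E\{Vg'(W)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
The first expression in \eqref{eq:G} gives $G'(w)=wG(w)+1$. The second shows
that $G$, $G'$ and $G''$ are positive and, by the Cauchy--Schwarz inequality,
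that $(G')^2\le GG''$. Thus $G'/G$ is nondecreasing. Put
\[
c=\frac{G(z)}{G(-z)},\qquad k=1+c=\frac1{1-\Phi(z)},\qquad
f(w)=\begin{cases}G(w),&w\le z,\\ c\,G(-w),&w>z.\end{cases}
\]
Then $f$ is continuous, $0<f(w)\le G(w\wedge z)$, and $f$ solves Stein's
equation
\begin{equation}\label{eq:stein}
wf(w)-f'(w)=k\mathbf 1_{\{w>z\}}-1\qquad\text{for every }w\in\R.
\end{equation}
In particular, $f'$ drops by $k$ at $z$. As $G'/G$ is nondecreasing and
$-z\le z$,
\begin{equation}\label{eq:jump}
k=G'(z)+G(z)\frac{G'(-z)}{G(-z)}\le2G'(z).
\end{equation}

We remove the corner of $f$ by adding $h(w)=k(w-z)^+$. The derivative of $f+h$
is $G'(w)$ for $w\le z$ and $k-cG'(-w)$ for $w>z$. It is continuous and
increasing, with values in $(0,k)$. So Lemma~\ref{lem:convex} applies to both
$f+h$ and $h$, and by \eqref{eq:jump} the sum of their derivatives at $w$ is at
most $4G'(w\wedge z)$. Writing $f=(f+h)-h$ and using \eqref{eq:stein}, we obtain
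\begin{align*}
|k\,\IP(W>z)-1|
&\le\bigl|\E\{(W+R)f(W)-f'(W)\}\bigr|+\E\{|R|f(W)\}\\
&\le\E\bigl\{4VG'(W\wedge z)+|R|\,G(W\wedge z)\bigr\}.
\end{align*}
By \eqref{eq:G} and Tonelli's theorem, this is \eqref{eq:general}.
\end{proof}

\subsection{The moment generating function}\label{sub:mgf}

\begin{proposition}\label{prop:mgf}
Under the hypotheses of Theorem~\ref{thm:main},
\[
m(t):=\E e^{tW-t^2/2}\le e^\theta\qquad\text{for }0\le t\le\tau_0(\theta).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:mgf}]
By (A1), $m$ is continuous on $[0,\tau]$ and differentiable on $(0,\tau)$. For
$0<s<t<\tau_0(\theta)$, Lemma~\ref{lem:convex} with $g(w)=e^{sw-s^2/2}$ and
(A2)--(A4) give
\[
m'(s)=\E\{Wg(W)-g'(W)\}\le\E\{(sV+|R|)g(W)\}
\le\bigl(s\delta(t)+\delta_3(t)\bigr)m(s).
\]
Since $m(0)=1$, it follows that
$\log m(t)\le t^2\delta(t)/2+t\delta_3(t)\le\theta$. Continuity covers the
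endpoint $t=\tau_0(\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:end}

Proposition~\ref{prop:general} applies, by (A1) at $t=\tau$ and (A4) at $t=0$.
Fix $0\le z\le\tau_0(\theta)$. For $t\ge0$ let $s=t\wedge z$. Either $s=t$ or
$s=z$, so $t(W\wedge z)\le sW+(t-s)s$, that is,
\[
e^{t(W\wedge z)-t^2/2}\le e^{sW-s^2/2}\,e^{-(t-s)^2/2}.
\]
By (A2)--(A4) at $s$ and Proposition~\ref{prop:mgf}, the integrand in
\eqref{eq:general} is therefore at most
\[
\bigl(4t\delta(s)+\delta_3(s)\bigr)m(s)\,e^{-(t-s)^2/2}
\le e^\theta\bigl(4t\delta(z)+\delta_3(z)\bigr)e^{-(t-s)^2/2}.
\]
Since $t-s=(t-z)^+$,
\[
\int_0^\infty e^{-(t-s)^2/2}\dd t=z+\sqrt{\frac\pi2},\qquad
\int_0^\infty t\,e^{-(t-s)^2/2}\dd t=\frac{z^2}2+\sqrt{\frac\pi2}\,z+1.
\]
Hence
\begin{equation}\label{eq:sharper}
\biggl|\frac{\IP(W>z)}{1-\Phi(z)}-1\biggr|
\le e^\theta\Bigl(\bigl(2z^2+\sqrt{8\pi}\,z+4\bigr)\delta(z)
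+\bigl(z+\sqrt{\pi/2}\,\bigr)\delta_3(z)\Bigr).
\end{equation}
As $\sqrt{8\pi}\,z\le\sqrt{32}\,z\le4z^2+2$, this implies \eqref{eq:main}.
\qed

\end{document}
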